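\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ho}{\mathrm{Herm}_0}
\newcommand{\sld}{\mathfrak{sl}_d}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of quantum channels from one degenerate orbit or one entropy level}
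\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unitary orbits and entropy levels are thin families of quantum states,
yet a channel can be classified by its behaviour on one of them. We
determine all orbits on which constant output purity and third moment
force a channel to preserve majorization. In dimension $d\geqslant4$
they are the orbits with at least three distinct eigenvalues, and for
$d\leqslant3$ they are all the nontrivial orbits. With three distinct
eigenvalues the test is stable, with optimal exponent $1/3$. We then
classify the preservers of entropy equality for input dimension
$d\geqslant3$ and every finite output dimension. If the output entropy
is constant on an arbitrarily small open piece of a single nonextremal
entropy level, the channel is an erasure channel up to fixed auxiliary
states and an output isometry. Positive maps admit one further,
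transposed, summand. Both properties are decided by finitely many
generic probe states. These results strengthen the two classification
theorems of Luo and Zhang, and answer their questions on degenerate
orbits, on stability of the moment test, and on entropy levels in
unequal dimensions for $d\geqslant3$.
\\~\\
\noindent\textbf{Keywords:} quantum channels, majorization, von Neumann
entropy, erasure channels, Ax--Schanuel theorem
\end{abstract}

%====================================================%
\section{Introduction}
%====================================================%

A quantum device is usually probed on a restricted family of inputs,
and often only a few spectral quantities are read at the output. Two
natural families are the states with a given spectrum and the states
with a given von Neumann entropy. One would like to know what follows
when the readings do not change along such a family.

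Much is known when the quantity itself is conserved. Linear maps that
preserve similarity, or carry a unitary orbit onto itself, are
classical objects \cite{Hiai,LiTsing}. Maps that conserve the value of
the entropy are studied in \cite{ZhangWu,LiBusch,He,Underwood}. With a
larger output space, conservation laws lead to the reversible channels,
whose characterizations are collected in \cite{Twentyone}.

Luo and Zhang \cite{LuoZhang} considered the weaker requirement that
equal inputs give equal readings. They proved two theorems for channels
with the same input and output dimension $d$. First, a channel
preserves majorization if its second and third output moments are
constant on the orbit of a state with $d$ distinct eigenvalues. Second,
for $d\geqslant3$, a channel that respects every entropy level near the
maximally mixed state is a replacement or a unitary channel. They left
open the treatment of degenerate orbits, quantitative stability and
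unequal dimensions. We take up these three problems in turn.

For degenerate orbits we obtain a complete answer
(Theorem~\ref{th:orbit}). Three distinct eigenvalues suffice in every
dimension, so probes of rank two are enough. Two distinct eigenvalues
suffice precisely for qubits and qutrits. The proof in \cite{LuoZhang}
uses the ideal of a simple-spectrum orbit, and degenerate orbits
satisfy additional equations. We use instead the straight lines
contained in the complexified orbit.

For stability, we show that moments varying by at most $\varepsilon$
place the channel within $O(\varepsilon^{1/3})$ of a majorization
preserver, and that the exponent is optimal (Theorem~\ref{th:stable}).

For entropy, we remove the restriction on the output dimension and also
weaken the hypothesis (Theorem~\ref{th:entropy}). An open piece of one
level replaces a continuum of whole levels, and positivity replaces
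complete positivity. The piece may lie far from the maximally mixed
state, so the result is new for equal dimensions as well. A Taylor
expansion at that state is no longer available, and our argument rests
on transcendence. Blakaj and Wolf \cite{BlakajWolf} showed that
nonextremal entropy levels are nowhere semialgebraic for $d\geqslant3$.
We use Ax's theorem \cite{Ax} to show that input and output entropy can
share a piece of a level only if they are affinely related everywhere.

All spaces are finite dimensional. The stability estimate concerns the
moment test; the entropy results assume exact equalities.

%====================================================%
\section{Orbits, entropy levels and channel families}
%====================================================%

\subsection{States and maps}

We denote by $M_d$ the complex $d\times d$ matrices, by $\sld$ the
traceless ones, and by $\Ho$ the traceless Hermitian ones. The bilinear
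form $\Tr(XY)$ is nondegenerate on $\sld$ and is an inner product on
$\Ho$. Gradients and adjoints $\sT^*$ refer to this form. Linear maps
and polynomials on $\Ho$ are extended to $\sld$ by complexification.
Put $\tau=I/d$, and put $P_\psi=\psi\psi^\dagger$ for a unit vector
$\psi$. A channel is a completely positive trace-preserving map.

The unitary orbit of a Hermitian matrix $A$ is $\cO_A$. With
$S(\rho)=-\Tr\rho\ln\rho$, the entropy levels are
\[
\Sigma_s=\{\rho\in M_d:\rho\geqslant0,\ \Tr\rho=1,\ S(\rho)=s\}.
\]
A map \emph{preserves entropy levels} if its output entropy is constant
on each $\Sigma_s$. A channel $\Phi$ \emph{passes the two-moment test}
on $\cO_{\rho_0}$ if $\Tr\Phi(\rho)^2$ and $\Tr\Phi(\rho)^3$ are
constant for $\rho\in\cO_{\rho_0}$.

\subsection{Majorization-preserving channels}

Let $\fM_d$ consist of the replacement channels
$X\mapsto\Tr(X)\omega$ on $M_d$ and the channels
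\begin{equation}\label{eq:families}
\begin{aligned}
X&\mapsto aUXU^\dagger+(1-a)\Tr(X)\tau,
 &&-\tfrac1{d^2-1}\leqslant a\leqslant1,\\
X&\mapsto aUX^{\mathsf T}U^\dagger+(1-a)\Tr(X)\tau,
 &&-\tfrac1{d-1}\leqslant a\leqslant\tfrac1{d+1},
\end{aligned}
\end{equation}
with $U$ unitary. In each line the Choi matrix has two eigenvalues,
both nonconstant affine functions of $a$, and the stated interval is
where they are nonnegative. By \cite[Theorem~3.1]{LuoZhang}, $\fM_d$ is
exactly the set of majorization-preserving channels on $M_d$. Its
members pass the two-moment test on every orbit.

\subsection{Three results from the literature}

\begin{itemize}
\item \textbf{Pure-state preservers} \cite[Lemma~4]{FLPS}. A linear map
on $M_d$ that sends pure states to pure states is a replacement
channel, or is $X\mapsto UXU^\dagger$ or
$X\mapsto UX^{\mathsf T}U^\dagger$ with $U$ unitary.

\item \textbf{Jordan homomorphisms} \cite{JR,Stormer}. Let
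$\sJ:M_d\to M_m$ be linear, unital and Hermiticity preserving, with
$\sJ(X^2)=\sJ(X)^2$ for Hermitian $X$. Then, up to unitary equivalence,
$\sJ(X)=(X\otimes I_{m_1})\oplus(X^{\mathsf T}\otimes I_{m_2})$ with
$m_1,m_2\geqslant0$.

\item \textbf{Ax's theorem} \cite[Theorem~3]{Ax}. Let $y_1,\dots,y_r$
be analytic functions on a ball in $\R^m$ that are $\Q$-linearly
independent modulo constants. Then
\begin{equation}\label{eq:ax}
\operatorname{trdeg}_{\C}\C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})
\geqslant r+\operatorname{rank}(\partial y_k/\partial x_l).
\end{equation}
\end{itemize}

%====================================================%
\section{The two-moment test on an arbitrary orbit}
%====================================================%

\subsection{Classification of the admissible orbits}

\begin{thrm}[Orbits that detect majorization preservation]\label{th:orbit}
Let $d\geqslant2$, and let $\rho_0\in M_d$ be a state with exactly $k$
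distinct eigenvalues. The following are equivalent:
\begin{enumerate}[(1)]
\item Every channel $\Phi:M_d\to M_d$ that passes the two-moment test
on $\cO_{\rho_0}$ belongs to $\fM_d$.
\item Either $k\geqslant3$, or $k=2$ and $d\leqslant3$.
\end{enumerate}
\end{thrm}

The case $k=d$ is due to Luo and Zhang \cite{LuoZhang}. The theorem
allows, for example, $\rho_0=\diag(\frac23,\frac13,0,\dots,0)$. Its
orbit has dimension $4d-6$, whereas a simple-spectrum orbit has
dimension $d^2-d$.

\subsection{Two lemmas on rank-one nilpotents}

Let $\mathcal N$ be the set of rank-one nilpotent matrices in $M_d$. It
is a single similarity class, hence connected, and it spans $\sld$. Let
$\Gamma$ be the compact group of orthogonal maps of $\Ho$ of the form
$X\mapsto\pm UXU^\dagger$ or $X\mapsto\pm UX^{\mathsf T}U^\dagger$.

\begin{lem}[Polynomials constant on an orbit]\label{lem:poly}
Let $A\in\Ho$ have at least three distinct eigenvalues. Let
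$F=F_r+F_{r-1}+\dots+F_0$ be a polynomial on $\Ho$, with $r\geqslant2$
and $F_j$ homogeneous of degree $j$. Suppose $F$ is constant on
$\cO_A$.
\begin{enumerate}[(1)]
\item For every $N\in\mathcal N$, $\nabla F_r(N)\in\C N$ and
$F_{r-1}(N)=0$.
\item If $r=2$, then $F_1=0$ and $F_2(X)=\gamma\Tr X^2$ for a constant
$\gamma$.
\end{enumerate}
\end{lem}

\begin{lem}[Square-zero rigidity]\label{lem:sq}
Let $d\geqslant3$, and let $\sO$ be an orthogonal map of $\Ho$ with
$\sO(N)^2=0$ for all $N\in\mathcal N$. Then $\sO\in\Gamma$.
\end{lem}

The proofs are in Appendices~\ref{app:A} and~\ref{app:B}.
Lemma~\ref{lem:sq} is related to \v{S}emrl's classification of
square-zero preservers \cite{Semrl}. There the condition is imposed on
all square-zero matrices, while here it is available only in rank one.

\subsection{Proof of sufficiency}

We prove $(2)\Rightarrow(1)$. The case $k=d=2$ is contained in
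\cite[Theorem~3.1]{LuoZhang}. Steps 1 and 2 treat $k\geqslant3$, and
Step 3 treats $k=2$, $d=3$. Write
\[
A=\rho_0-\tau,\qquad \Phi(\tau+X)=\tau+b+\sT(X)\quad(X\in\Ho),
\]
where $b\in\Ho$ and $\sT=\Phi|_{\Ho}$. For $Z\in\Ho$,
\begin{equation}\label{eq:moments}
\Tr(\tau+Z)^2=\frac1d+\Tr Z^2,\qquad
\Tr(\tau+Z)^3=\frac1{d^2}+\frac3d\Tr Z^2+\Tr Z^3.
\end{equation}
Thus $\Tr(b+\sT(X))^2$ and $\Tr(b+\sT(X))^3$ are constant on $\cO_A$.

\begin{itemize}
\item \textbf{Step 1: The second moment.} Lemma~\ref{lem:poly}(2) gives
$\sT^*\sT=c^2\id$ and $\sT^*b=0$ for some $c\geqslant0$. As in
\cite{LuoZhang}, there are two possibilities. If $c=0$, then $\Phi$ is
a replacement channel. If $c>0$, then $b=0$ and $\sT=c\sO$ with $\sO$
orthogonal.

\item \textbf{Step 2: The third moment.} Let $c>0$. The cubic
$\Tr\sO(X)^3$ is constant on $\cO_A$. Fix $N\in\mathcal N$. By
Lemma~\ref{lem:poly}(1) there is $\gamma\in\C$ such that
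\[
\Tr\big(\sO(N)^2\sO(X)\big)=\gamma\Tr(NX)=\gamma\Tr\big(\sO(N)\sO(X)\big)
\qquad(X\in\sld).
\]
Hence $\sO(N)^2-\gamma\sO(N)$ is a scalar matrix. Its trace is
$\Tr N^2=0$, so it vanishes. If $\gamma\neq0$, then $\sO(N)/\gamma$
would be a nonzero idempotent of trace zero, which is impossible.
Therefore $\sO(N)^2=0$. Lemma~\ref{lem:sq} gives $\sO\in\Gamma$, and
$\Phi$ has one of the forms \eqref{eq:families} with $a=\pm c$.

\item \textbf{Step 3: The degenerate qutrit orbit.} Let $d=3$ and
$k=2$. The orbit consists of the states $\alpha I+\beta P_\psi$ with
fixed $\alpha$ and $\beta\neq0$. Put
$L(X)=\Phi(\alpha\Tr(X)I+\beta X)$. Two moments determine a qutrit
spectrum, so the eigenvalues $\mu_1\geqslant\mu_2\geqslant\mu_3$ of
$L(P_\psi)$ do not depend on $\psi$. If they are all equal, $L(P_\psi)$
is constant and $\Phi$ is a replacement channel. If exactly two are
equal, then $L(X)=\alpha'\Tr(X)I+\beta'R(X)$ for a linear pure-state
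preserver $R$, and $\Phi\in\fM_3$.

Suppose the $\mu_j$ are distinct. The eigenlines define smooth maps
$\pi_j:\C\mathrm P^2\to\C\mathrm P^2$. Let $x$ generate
$H^2(\C\mathrm P^2;\mathbb Z)$, and write $\pi_j^*x=n_jx$. The three
eigenline bundles have trivial sum, so their total Chern classes
satisfy $\prod_j(1-n_jx)=1$ modulo $x^3$. This gives
$\sum_jn_j=\sum_{i<j}n_in_j=0$, and hence $\sum_jn_j^2=0$. In
particular, $\deg\pi_1=n_1^2=0$.

For a unit vector $\phi$, the fibre $\pi_1^{-1}([\phi])$ is the
projectivized kernel of the positive semidefinite form
$\psi\mapsto\mu_1\|\psi\|^2-\ip{\phi}{L(\psi\psi^\dagger)\phi}$. Assume
$\pi_1$ is not constant. Then each nonempty fibre is a point or a line.
At most one is a line, since any two lines meet. Away from that line
$\pi_1$ is injective. By invariance of domain, a nonempty open set of
values has exactly one preimage. This set contains a regular value by
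Sard's theorem, so $\deg\pi_1=\pm1$, a contradiction.

Thus $\pi_1$ is constant. The same argument for $-L$ shows that $\pi_3$
is constant. Hence $L(P_\psi)$ is constant, and $\Phi$ is a replacement
channel.
\end{itemize}

\subsection{Why two eigenvalues do not suffice for $d\geqslant4$}

We prove $(1)\Rightarrow(2)$. If $k=1$, the orbit is a point and every
channel passes the test, including complete dephasing, which is not in
$\fM_d$.

Let $k=2$ and $d\geqslant4$. The orbit consists of the states
$\alpha I+\beta P$, where $P$ runs over the projections of a fixed rank
and $\beta\neq0$. The linear map
\[
R(H)=\frac2\beta H-\Big(1+\frac{2\alpha}\beta\Big)\Tr(H)I
\]
sends $\alpha I+\beta P$ to the unitary $2P-I$. Since
$2(d-2)\geqslant d$, there is a linear isometry $\iota$ from $\C^d$
into the $2\times(d-2)$ matrices with the Hilbert--Schmidt norm. Fix a
unit vector $e$. For Hermitian $H$ define
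\[
\Phi(H)=\Tr(H)\tau+\delta Z(H),\qquad
Z(H)=\begin{pmatrix}0&\iota(R(H)e)\\ \iota(R(H)e)^\dagger&0\end{pmatrix},
\]
and extend complex linearly. The Choi matrix is positive definite at
$\delta=0$, so $\Phi$ is a channel for small $\delta>0$. On the orbit,
$\Tr Z^2=2$ and $\Tr Z^3=0$. By Eq.~\eqref{eq:moments}, $\Phi$ passes
the test.

The kernel of $\Phi$ on $\Ho$ is $\{H:He=0\}$, a nonzero proper
subspace. Every member of $\fM_d$ is either zero or injective on $\Ho$.
Hence $\Phi\notin\fM_d$, which completes the proof of
Theorem~\ref{th:orbit}. \qed

%====================================================%
\section{Sharp stability of the two-moment test}
%====================================================%

Write $\osc f=\max f-\min f$ for the oscillation of a function on the
orbit under consideration. On $\cO_{\rho_0}$ define
\[
\varepsilon(\Phi)=\osc\Tr\Phi(\rho)^2+\osc\Tr\Phi(\rho)^3 .
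\]
Distances between channels are taken in the diamond norm. On $\Ho$ we
use the Hilbert--Schmidt norm and the induced operator norm.

\begin{thrm}[Cube-root stability]\label{th:stable}
Let the state $\rho_0\in M_d$ have at least three distinct eigenvalues.
There is a constant $C$, depending only on $d$ and $\rho_0$, such that
every channel $\Phi:M_d\to M_d$ satisfies
\[
\dist(\Phi,\fM_d)\leqslant C\,\varepsilon(\Phi)^{1/3}.
\]
The exponent cannot be increased. If $t=\|\Phi|_{\Ho}\|>0$, then also
$\dist(\Phi,\fM_d)\leqslant C\varepsilon(\Phi)/t^2$.
\end{thrm}

\begin{proof}
We keep the notation $A,b,\sT$, put $\varepsilon=\varepsilon(\Phi)$,
and let $C$ change from line to line. The set of channels is compact,
so $t\leqslant C$. By Eq.~\eqref{eq:moments}, both $\Tr(b+\sT(X))^2$
and $\Tr(b+\sT(X))^3$ oscillate by at most $\varepsilon$ on $\cO_A$.

\begin{itemize}
\item \textbf{Step 1: Infinitesimal rigidity.} Let $\sK$ be a
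skew-symmetric map of $\Ho$ such that $\Tr(X^2\sK(X))$ is constant on
$\cO_A$. We show that $\sK=\mathrm i[H,\cdot\,]$ for some $H\in\Ho$.

The gradient of this cubic at $N\in\mathcal N$ is $N\sK(N)+\sK(N)N$,
which is traceless by skew-symmetry. By Lemma~\ref{lem:poly}(1) it lies
in $\C N$. Take matrix units $E_{ij}$ in any basis, not necessarily
orthonormal, and let $N=E_{1d}$. Then the first column and the last row
of $\sK(N)$ vanish off the diagonal. Hence the alternating form
$\Tr(\sK(X)Y)$ vanishes on
\[
E_{1d}\wedge E_{1,d-1}\qquad\text{and}\qquad E_{1d}\wedge E_{2d}.
\]
As the basis is arbitrary, it vanishes on the
$\mathrm{SL}_d$-submodules of $\Lambda^2\sld$ that these vectors
generate. They are highest weight vectors of the distinct weights
$(2,0,\dots,0,-1,-1)$ and $(1,1,0,\dots,0,-2)$. By Weyl's formula, each
submodule has dimension $(d^2-1)(d^2-4)/4$. Their sum has codimension
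$d^2-1$, so the admissible $\sK$ form a space of dimension at most
$d^2-1$. The commutators already fill this space.

\item \textbf{Step 2: A linear estimate for orthogonal maps.} We claim
that every orthogonal $\sO$ satisfies
\begin{equation}\label{eq:linear}
\dist(\sO,\Gamma)\leqslant C\osc\Tr\sO(X)^3 .
\end{equation}
Both sides are invariant under left multiplication by $\Gamma$. The
oscillation is continuous in $\sO$, and it is positive off $\Gamma$ by
Step 2 of the proof of Theorem~\ref{th:orbit}. By compactness it
suffices to consider $\sO=e^{\sK}$, with $\sK$ small, skew-symmetric
and orthogonal to the Lie algebra of $\Gamma$. Then
\[
\osc\Tr\sO(X)^3=3\osc\Tr(X^2\sK(X))+O(\|\sK\|^2).
\]
By Step 1 the first term is a norm on this orthogonal complement. This
proves Eq.~\eqref{eq:linear}.

\item \textbf{Step 3: Reduction to an orthogonal map.} The replacement
channel with output $\Phi(\tau)$ lies within $Ct$ of $\Phi$. Since
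$\min\{t,\varepsilon/t^2\}\leqslant\varepsilon^{1/3}$, it is enough to
prove the bound $C\varepsilon/t^2$ for $t>0$. For the same reason we
may assume $\varepsilon\leqslant\delta t^3$, with $\delta>0$ small and
fixed.

On pairs $(G,h)$, with $G$ a symmetric map and $h\in\Ho$, the
oscillation of $\Tr(XG(X))+2\Tr(hX)$ is a seminorm. By
Lemma~\ref{lem:poly}(2) its kernel is $\R(\id,0)$. Equivalence of norms
on the quotient gives
\[
\|\sT^*\sT-\gamma\id\|+\|\sT^*b\|\leqslant C\varepsilon
\]
for some $\gamma$. Since $t^2$ is an eigenvalue of $\sT^*\sT$, we may
take $\gamma=t^2$. All singular values of $\sT$ are then within
$C\varepsilon/t\leqslant t/2$ of $t$. The polar decomposition yields an
orthogonal $\sO$ with
\[
\|\sT-t\sO\|+\|b\|\leqslant C\varepsilon/t .
\]
On $\cO_A$, the functions $\Tr(b+\sT(X))^3$ and $t^3\Tr\sO(X)^3$
therefore differ by at most $Ct\varepsilon$. Eq.~\eqref{eq:linear} now
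gives $\dist(\sO,\Gamma)\leqslant C\varepsilon/t^3$.

Thus $\Phi$ lies within $C\varepsilon/t^2$ of a map given by one of the
formulas \eqref{eq:families} with $a=\pm t$. The Choi eigenvalues of
that map are at least $-C\varepsilon/t^2$. Changing $a$ by at most
$C\varepsilon/t^2$ moves it into the admissible interval, and the bound
follows.

\item \textbf{Step 4: Optimality.} Fix an orthogonal $\sO\notin\Gamma$.
For small $c>0$, the choice $b=0$, $\sT=c\sO$ defines a channel
$\Phi_c$; this family appears in \cite[Section~3.4]{LuoZhang}.
Eq.~\eqref{eq:moments} gives $\varepsilon(\Phi_c)\leqslant Cc^3$. The
restrictions to $\Ho$ of the members of $\fM_d$ lie in the closed cone
$\R\Gamma$, which does not contain $\sO$. Hence
$\dist(\Phi_c,\fM_d)\geqslant c/C$. \qedhere
\end{itemize}
\end{proof}

%====================================================%
\section{Rigidity from a single entropy level}
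%====================================================%

From now on the output dimension is arbitrary.

\begin{thrm}[Single-level classification]\label{th:entropy}
Let $d\geqslant3$ and $n\geqslant1$, and let $\Phi:M_d\to M_n$ be a
positive trace-preserving linear map. The following are equivalent:
\begin{enumerate}[(1)]
\item $\Phi$ preserves entropy levels.
\item For some $s\in(0,\ln d)$, the function $S(\Phi(\rho))$ is
constant on a nonempty relatively open subset of $\Sigma_s$.
\item There are real constants $\kappa,c$ such that
$S(\Phi(\rho))=\kappa S(\rho)+c$ for all states $\rho$.
\item There are an isometry $W$ and positive definite matrices
$\omega_0,\omega_1,\omega_2$ of total trace one such that
\begin{equation}\label{eq:form}
\Phi(X)=W\big[(X\otimes\omega_1)\oplus(X^{\mathsf T}\otimes\omega_2)
\oplus\Tr(X)\omega_0\big]W^\dagger ,
\end{equation}
where any of the summands may be absent.
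\end{enumerate}
In this case $\kappa=\Tr\omega_1+\Tr\omega_2$, and $\Phi$ is a channel
if and only if the transposed summand is absent.
\end{thrm}

A channel of this kind transmits its input intact with probability
$\kappa$. Otherwise it emits a fixed state on an orthogonal subspace.
Counting dimensions leaves only replacement channels when $n<d$, and
only replacement and unitary channels when $n=d$. The latter statement
is the conclusion of \cite[Theorem~4.1]{LuoZhang} for $d\geqslant3$,
now obtained from condition (2).

Eq.~\eqref{eq:form} gives
\[
S(\Phi(\rho))=(\Tr\omega_1+\Tr\omega_2)S(\rho)
+S(\omega_1\oplus\omega_2\oplus\omega_0).
\]
Hence $(4)\Rightarrow(3)\Rightarrow(1)\Rightarrow(2)$. We prove
$(2)\Rightarrow(3)$ in Sections~\ref{s:patch} and~\ref{s:affine}, and
$(3)\Rightarrow(4)$ in Sections~\ref{s:norm} and~\ref{s:blocks}.

Put $B=\Phi(I)$. Since $0\leqslant\Phi(\rho)\leqslant B$ for all
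states, we may restrict the output space to the support of $B$ and
assume $B>0$. Full-rank states then have full-rank outputs, so
$S(\rho)$ and $S(\Phi(\rho))$ are real analytic on the full-rank
states.

\subsection{Reduction to a transcendental hypersurface}\label{s:patch}

Suppose $S(\Phi(\rho))=s'$ on a nonempty open set
$\Omega\subseteq\Sigma_s$. This set contains a full-rank state. Indeed,
a state $\rho\in\Omega$ is not pure, so by strict concavity there are
full-rank states arbitrarily near $\rho$ with entropy below $s$. Mixing
$\rho$ with $\tau$ gives nearby full-rank states with entropy above
$s$. The segment between two such states meets $\Sigma_s$.

Fix a full-rank state in $\Omega$, and let $P_1,\dots,P_d$ be the
projections onto an orthonormal eigenbasis. Set
\[
\mathbb A=\Big\{p\in\C^d:\sum_ip_i=1\Big\},\qquad
\rho_p=\sum_ip_iP_i .
\]
The only critical point of the entropy on the open simplex is the
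uniform distribution. So the positive vectors $p$ with
$\rho_p\in\Omega$ form a nonempty real-analytic manifold of dimension
$d-2\geqslant1$. Let $M$ be any coordinate ball in it.

We claim that \emph{no nonzero polynomial on $\mathbb A$ vanishes on
$M$}. This is essentially the theorem of Blakaj and Wolf
\cite{BlakajWolf}; we derive it from Eq.~\eqref{eq:ax}. If the claim
fails, the field $\C(p|_M)$ has transcendence degree at most $d-2$.
Among the functions $\ln p_i|_M$ choose a $\Q$-basis $y_1,\dots,y_r$
modulo constants, and write $\ln p_i=\sum_kq_{ik}y_k+c_i$. The Jacobian
of the $y_k$ has rank $d-2$. By Eq.~\eqref{eq:ax}, the $y_k$ are
algebraically independent over $\C(p|_M)$. The relation
$s+\sum_ip_i\ln p_i=0$ then forces $\sum_iq_{i1}p_i=0$ on $M$, where
some $q_{i1}$ equals $1$. Thus $M$ is open in a real affine space of
dimension $d-2$ and contains a segment. This contradicts strict
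concavity of the entropy.

\subsection{Ax's theorem forces an affine relation}\label{s:affine}

Let $\Delta(p)$ be the discriminant of the square-free part of the
characteristic polynomial of $\Phi(\rho_p)$. It is a nonzero polynomial
on $\mathbb A$. Off its zero set, the eigenvalues $\mu_1,\dots,\mu_n$
of $\Phi(\rho_p)$, listed with multiplicity, are locally holomorphic.
By the claim, $M$ contains a point with $\Delta\neq0$. Choose a complex
ball $\mathcal B\subset\mathbb A\setminus\{\Delta=0\}$ around it on
which all $\mu_j$, $\ln\mu_j$ and $\ln p_i$ are holomorphic. Shrink $M$
so that $M\subset\mathcal B$.

The field $\mathbb K=\C(p,\mu)$ of functions on $\mathcal B$ is
algebraic over $\C(p)$, so it has transcendence degree $d-1$. A nonzero
element of $\C[p,\mu]$ cannot vanish on $M$. Otherwise the constant
term of its minimal polynomial, with denominators cleared, would be a
nonzero polynomial vanishing on $M$. Restriction therefore embeds
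$\mathbb K$ in the field of meromorphic functions on $M$.

The $p_i$ are pairwise nonproportional irreducible polynomials on
$\mathbb A$. Hence the functions $y_i=\ln p_i$, $1\leqslant i\leqslant d$,
are $\Q$-independent modulo constants on $\mathcal B$. Adjoin some of
the $\ln\mu_j$ to obtain a $\Q$-basis $y_1,\dots,y_r$, modulo
constants, for the span of all these logarithms. The basis remains
independent on $M$, because an integer relation on $M$ exponentiates to
an identity in $\mathbb K$ and so holds on $\mathcal B$.

The two functions
\[
F=s+\sum_{i=1}^dp_iy_i,\qquad
G=s'+\sum_{j=1}^n\mu_j\ln\mu_j=g_0+\sum_{k=1}^rg_ky_k
\]
vanish on $M$. Here $g_0\in\mathbb K$, and each of $g_1,\dots,g_r$ is a
rational linear combination of the $\mu_j$. Suppose the vectors
$(p_1,\dots,p_d,0,\dots,0)$ and $(g_1,\dots,g_r)$ were linearly
independent over $\mathbb K$. On $M$ we could then solve for two of the
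$y_k$, and obtain
\[
\operatorname{trdeg}_{\C}\mathbb K(y_1|_M,\dots,y_r|_M)
\leqslant(d-1)+(r-2).
\]
But $e^{y_k}\in\mathbb K$, so Eq.~\eqref{eq:ax} bounds this degree
below by $r+d-2$. Hence the vectors are dependent, and there is
$\kappa\in\mathbb K$ with
\begin{equation}\label{eq:prop}
g_i=\kappa p_i\quad(1\leqslant i\leqslant d),\qquad g_k=0\quad(k>d).
\end{equation}
The difference $G-\kappa F=g_0-\kappa s$ belongs to $\mathbb K$ and
vanishes on $M$. Thus $G=\kappa F$ on $\mathcal B$.

Next we show that $\kappa$ is constant. By Eq.~\eqref{eq:prop},
$\kappa=g_1+\dots+g_d$ is a linear combination of eigenvalues. It
continues analytically along every path in
$\mathbb A\setminus\{\Delta=0\}$, with finitely many branches, and
Eq.~\eqref{eq:prop} persists under continuation. Every eigenvalue obeys
$|\mu_j|\leqslant\|\Phi(\rho_p)\|\leqslant C\max_i|p_i|$. Using
Eq.~\eqref{eq:prop} with an index that maximizes $|p_i|$, we see that
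all branches of $\kappa$ are uniformly bounded. Their elementary
symmetric functions are bounded and holomorphic off $\{\Delta=0\}$. By
the Riemann extension theorem and Liouville's theorem they are
constant, and so is $\kappa$.

By real analyticity,
\begin{equation}\label{eq:affine}
S(\Phi(\rho))-s'=\kappa\,(S(\rho)-s)
\end{equation}
holds for all full-rank states $\rho=\rho_p$. Taking $\rho=\tau$ gives
$\kappa=(S(\Phi(\tau))-s')/(\ln d-s)$. This number is real and does not
depend on the eigenbasis. Since $\Omega$ is open, the whole argument
applies to the projections $VP_iV^\dagger$ for all unitaries $V$ near
$I$. So Eq.~\eqref{eq:affine} holds at $V\rho_pV^\dagger$ for these
$V$, and then for all $V$ by analyticity on the connected group
$\mathrm U(d)$. Continuity extends it to singular states. This proves
(3).

\subsection{Analytic continuation determines the trace norm}\label{s:norm}

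We next recover the negative part of a matrix from the entropy. The
reverse passage is Frenkel's integral formula \cite{Frenkel}.

Let $D>0$, let $H$ be Hermitian, and let $\operatorname{Im}z>0$. An
eigenvalue of $D+zH$ with unit eigenvector $\xi$ equals
$\ip{\xi}{D\xi}+z\ip{\xi}{H\xi}$, so it does not lie in $(-\infty,0]$.
With the principal logarithm, the function
\[
f_{D,H}(z)=\Tr\big[(D+zH)\ln(D+zH)\big]
\]
is therefore holomorphic on the union of the upper half-plane and a
disc about $0$. For $z=1+\mathrm i\eta$ with $\eta>0$, an eigenvalue
with negative real part has $\ip{\xi}{H\xi}<0$ and lies in the lower
half-plane. Consequently
\[
\lim_{\eta\downarrow0}\operatorname{Im}f_{D,H}(1+\mathrm i\eta)
=\pi\Tr(D+H)_-,
\]
where $X_-=(|X|-X)/2$.

Assume (3), and let $H\in\Ho$. The identity
$f_{\Phi(\tau),\Phi(H)}=\kappa f_{\tau,H}-c$ holds for small real $z$,
hence on the upper half-plane. Taking the limit above gives
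$\Tr\Phi(X)_-=\kappa\Tr X_-$ for every Hermitian $X$ of trace one. Now
use $\|X\|_1=\Tr X+2\Tr X_-$. By homogeneity and continuity,
\begin{equation}\label{eq:norm}
\|\Phi(X)\|_1=\kappa\|X\|_1+(1-\kappa)|\Tr X|
\qquad\text{for all Hermitian }X .
\end{equation}
For $\kappa=1$ this describes the stochastic isometries studied by
Busch \cite{Busch}. The next subsection treats all $\kappa$.

\subsection{The trace norm determines the map}\label{s:blocks}

Let $P_1,\dots,P_d$ be the projections onto any orthonormal basis. Put
$A_i=\Phi(P_i)$ and $A(x)=\sum_ix_iA_i$ for $x\in\R^d$.
Eq.~\eqref{eq:norm} becomes
\begin{equation}\label{eq:pl}
\|A(x)\|_1=\kappa\sum_i|x_i|+(1-\kappa)\Big|\sum_ix_i\Big| .
\end{equation}
Since $\sum_iA_i=B>0$, there is a dense open set of $x$ at which $A(x)$
is invertible and the right side is locally linear. Fix such an $x$,
and let $J=\operatorname{sgn}A(x)$. The function
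$x'\mapsto\|A(x')\|_1-\Tr(JA(x'))$ is nonnegative, linear near $x$, and
zero at $x$. It therefore vanishes near $x$. As $J$ is unitary, this
means $JA(x')\geqslant0$, so $J$ commutes with $A(x')$ for all $x'$
near $x$. Hence $J$ lies in the centre of the $*$-algebra generated by
the $A_i$.

Let $Q$ be a minimal central projection of this algebra. Then
$JQ=\pm Q$, so $QA(x)$ is positive or negative semidefinite. By density
the same holds for every $x$. In particular, $Q(A_i-\lambda B)$ is
semidefinite for every real $\lambda$. Thus $B^{-1/2}A_iB^{-1/2}$ has a
single eigenvalue $t_i^Q$ on the range of $Q$. We obtain
\[
QA_i=t_i^Q\,QB,\qquad \sum_it_i^Q=1,\qquad
\|A(x)\|_1=\sum_Q\Tr(QB)\,|t^Q\cdot x| .
\]
The last sum has positive coefficients, so it is nondifferentiable on
each hyperplane $t^Q\cdot x=0$. Comparison with Eq.~\eqref{eq:pl} shows
that $t^Q$ is a coordinate vector or $(1/d,\dots,1/d)$. Grouping the
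$Q$ accordingly gives mutually orthogonal projections
$E_0,E_1,\dots,E_d$, which sum to $I$ and commute with $B$, such that
\[
B^{-1}\Phi(P_i)=E_i+\frac1dE_0 .
\]

For a unit vector $\psi$, let $E_0(\psi)$ be the spectral projection of
$B^{-1}\Phi(P_\psi)$ at $1/d$. We have shown that
$E_0(\psi)=E_0(\psi')$ whenever $\psi\perp\psi'$. As $d\geqslant3$, any
two unit vectors are orthogonal to a common third one. Hence $E_0$ does
not depend on the basis. The linear map
\[
\sJ(X)=B^{-1}\Phi(X)-\frac{\Tr X}{d}E_0
\]
sends $\sum_ix_iP_i$ to $\sum_ix_iE_i$ for every orthonormal basis. It
is therefore a unital Jordan homomorphism into the operators on the
range of $I-E_0$. In a suitable basis,
$\sJ(X)=(X\otimes I)\oplus(X^{\mathsf T}\otimes I)$.

Since $\sJ(XY)-\sJ(X)\sJ(Y)=0\oplus([X,Y]^{\mathsf T}\otimes I)$, the
range of $\sJ$ generates $(M_d\otimes I)\oplus(M_d\otimes I)$. The
matrix $B$ commutes with this algebra and with $E_0$. Hence
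$B=(I\otimes\omega_1)\oplus(I\otimes\omega_2)\oplus d\,\omega_0$, which
gives Eq.~\eqref{eq:form}.

Finally, the first and third summands in Eq.~\eqref{eq:form} are
completely positive. If the second is present, compression followed by
a partial trace produces $X\mapsto\Tr(\omega_2)X^{\mathsf T}$, which is
not completely positive. This completes the proof of
Theorem~\ref{th:entropy}. \qed

\subsection{Sharpness of the hypotheses}

The extreme levels must be excluded. Each of $\Sigma_0$ and
$\Sigma_{\ln d}$ is a single orbit, so every depolarizing channel has
constant output entropy on it. For $d=2$ the same is true of every
level.

For qubit inputs even $(3)\Rightarrow(4)$ fails. Let $\Pi$ project onto
the symmetric subspace of two qubits. The cloning channel
$\rho\mapsto\frac23\Pi(\rho\otimes I)\Pi$ sends the spectrum
$(\lambda_1,\lambda_2)$ to
$(\frac23\lambda_1,\frac23\lambda_2,\frac13)$, so it satisfies (3) with
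$\kappa=\frac23$. Its outputs span the identity and the spin-one
operators. They have no common eigenvector in the symmetric subspace,
whereas Eq.~\eqref{eq:form} with $\kappa<1$ would provide one.

%====================================================%
\section{Auxiliary systems and finite probe sets}
%====================================================%

\subsection{A characterization of reversible channels}

A channel is reversible if some channel is a left inverse of it. This
holds exactly when it has the form
$X\mapsto W(X\otimes\omega)W^\dagger$ \cite[(R12)]{Twentyone}. The next
statement extends the ancilla corollary of \cite{LuoZhang}.

\begin{cor}[Reversibility from one level]
Let $d\geqslant2$ and $0<s<\ln(2d)$. A channel $\Phi:M_d\to M_n$ is
reversible if and only if $\Phi\otimes\id_2$ has constant output
entropy on some nonempty relatively open set of joint states of entropy
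$s$.
\end{cor}

\begin{proof}
If $\Phi$ is reversible, then $\Phi\otimes\id_2$ adds the constant
$S(\omega)$ to the entropy. Conversely, apply Theorem~\ref{th:entropy}
to $\Phi\otimes\id_2$. Varying $\sigma$ in a product input
$\rho\otimes\sigma$ shows that $\kappa=1$. Only the first summand in
Eq.~\eqref{eq:form} remains, so $\Phi\otimes\id_2$ has a left inverse
channel $\mathcal R$. Then
$Y\mapsto\Tr_{\C^2}\mathcal R(Y\otimes\sigma)$ is a left inverse of
$\Phi$.
\end{proof}

\subsection{Finitely many probes suffice}

Luo and Zhang note that their conditions do not give a finite test for
an unknown channel. Such tests exist, and almost any sufficiently long
list of probes provides one.

\begin{cor}[Finite certification]
\leavevmode
\begin{enumerate}[(1)]
\item Let $d\geqslant3$, $0<s<\ln d$ and $m=d^2(n^2-1)+2$. Almost every
$m$-tuple of full-rank states in $\Sigma_s$ has the following property.
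Every positive trace-preserving map $M_d\to M_n$ with equal output
entropies on these states has the form \eqref{eq:form}.
\item Let $\rho_0$ satisfy Theorem~\ref{th:orbit}(2), and let
$m=d^2(d^2-1)+3$. Almost every $m$-tuple in $\cO_{\rho_0}$ has the
following property. Every channel on $M_d$ with equal second output
moments and equal third output moments on these states belongs to
$\fM_d$.
\end{enumerate}
\end{cor}

\begin{proof}
We use a parameter count of the kind employed by Sontag \cite{Sontag}.
All sets below are definable in the real exponential field, which is
o-minimal \cite{Wilkie}. We use three properties of definable sets
\cite[Chapter~4]{Dries}. Projections do not increase dimension. The
dimension of a family is at most that of its base plus the largest
dimension of a fibre. A subset of a manifold with empty interior has
smaller dimension than the manifold.

For (1), let $\ell$ be the dimension of the manifold of full-rank
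states in $\Sigma_s$. Consider the pairs $(\Phi,s')$ in which $\Phi$ is
positive and trace preserving but does not preserve entropy levels.
They form a set of dimension at most $d^2(n^2-1)+1=m-1$. By
Theorem~\ref{th:entropy}, for each such pair the set
$\{\rho:S(\Phi(\rho))=s'\}$ has empty interior in the manifold. The
tuples $(\rho_1,\dots,\rho_m)$ lying in one of these sets therefore
form a set of dimension at most $(m-1)+m(\ell-1)<m\ell$. Such a set has
measure zero.

For (2), repeat the count with the parameters $(\Phi,c_2,c_3)$, where
$\Phi\notin\fM_d$ and $c_2,c_3$ are the values of the two moments. The
orbit is a connected analytic manifold. By Theorem~\ref{th:orbit}, the
two moments cannot both be constant on a nonempty open subset of it.
\end{proof}

%====================================================%
\section{Discussion and conclusions}
%====================================================%

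The two-moment test depends on the probe spectrum only through the
number of distinct eigenvalues. Three of them supply enough lines in
the complexified orbit to fix the channel. With two of them, the orbit
maps affinely into a sphere, and for $d\geqslant4$ this sphere fits
into a subspace on which the cubic trace vanishes. The stability
exponent $1/3$ is caused by channels close to replacement. Away from
them the estimate is linear.

For $d\geqslant3$, one small piece of a nonextremal entropy level
imposes the same restriction as all levels together. A larger output
space adds only fixed auxiliary states and flagged erasure. In optical
terms, input-independent loss is the only irreversible noise that
respects entropy equality.

Several problems remain. We have not estimated how the constant in
Theorem~\ref{th:stable} depends on $d$ and $\rho_0$, and we have no
quantitative version of Theorem~\ref{th:entropy}. The proof of that
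theorem uses finitely many algebraic eigenvalue functions and does not
cover infinite-dimensional outputs. For unequal dimensions, we have not
classified the majorization preservers or the entropy-level preservers
with qubit input.

\appendix

%====================================================%
\section{Lines in a similarity class}\label{app:A}
%====================================================%

We prove Lemma~\ref{lem:poly}. The function $g\mapsto F(gAg^{-1})$ is
holomorphic on $\mathrm{GL}_d(\C)$ and constant on $\mathrm U(d)$, so
it is constant. Thus $F$ is constant on the similarity class
$\mathcal C$ of $A$.

Fix $N\in\mathcal N$, and choose a basis in which $N=E_{12}$. Let
\[
\mathcal X=\{X\in\sld:X+zN\in\mathcal C\text{ for all }z\in\C\}.
\]
For $X\in\mathcal X$, the coefficient of $z^{r-1}$ in $F(X+zN)$
vanishes:
\begin{equation}\label{eq:coeff}
\Tr\big(\nabla F_r(N)X\big)+F_{r-1}(N)=0 .
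\end{equation}
So $\nabla F_r(N)$ is orthogonal to the span $\mathcal L$ of the
differences of elements of $\mathcal X$.

Fix $j\geqslant3$, and choose a diagonal $D\in\mathcal C$ with
$D_{11},D_{22},D_{jj}$ distinct. Let $E$ be $0$ or one of
\[
E_{12},\quad E_{1j},\quad E_{j1},\quad E_{2j},\quad E_{j2}.
\]
The matrix $D+E+zE_{12}$ differs from $D$ only in the block indexed by
$\{1,2,j\}$. After reordering these indices, the block is triangular
with distinct diagonal entries. Hence $D+E\in\mathcal X$. The same
holds when the three diagonal entries are permuted. Therefore
$\mathcal L$ contains the five displayed matrix units, $E_{11}-E_{22}$
and $E_{11}-E_{jj}$.

As $j$ varies, $\mathcal L$ thus contains all traceless diagonal
matrices. The last $d-2$ basis vectors may be replaced by any basis of
their span. So $\mathcal L$ contains every traceless diagonalizable
matrix supported on that block, and hence every traceless matrix
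supported there. Altogether,
\[
\mathcal L\supseteq\{X\in\sld:X_{21}=0\}=N^\perp .
\]
This gives $\nabla F_r(N)\in\C N$. Taking $X=D$ in
Eq.~\eqref{eq:coeff} then gives $F_{r-1}(N)=0$, which proves (1).

Let $r=2$. The linear form $F_1$ vanishes on the spanning set
$\mathcal N$, so $F_1=0$. Every $N\in\mathcal N$ is an eigenvector of
the linear map $\nabla F_2$. The eigenvalue is continuous in $N$ and
takes finitely many values, so it is constant on the connected set
$\mathcal N$. Hence $\nabla F_2$ is scalar, which proves (2). \qed

%====================================================%
\section{Orthogonal maps with square-zero values}\label{app:B}
%====================================================%

We prove Lemma~\ref{lem:sq}. Extend $\sO$ to $M_d$ by $\sO(I)=0$. For
unit vectors $\psi$ and $\phi$ put
\[
Y_\psi=\sO(P_\psi-\tau),\qquad Z_\phi=\sO^*(P_\phi-\tau).
\]
Then $\Tr Y_\psi^2=\Tr Z_\phi^2=1-1/d$, and
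\begin{equation}\label{eq:dual}
\ip{\phi}{\sO(X)\phi}=\Tr(Z_\phi X)\qquad(X\in M_d).
\end{equation}
We shall show that $Y_\psi$ has an eigenvalue of multiplicity $d-1$.

\begin{itemize}
\item \textbf{Step 1: A variance identity.} The entries of
$\sO(uv^{\mathsf T})^2$ are polynomials of bidegree $(2,2)$ in
$u,v\in\C^d$. They vanish where the irreducible polynomial
$v^{\mathsf T}u$ vanishes, so they are divisible by it, with bilinear
quotients. Taking $u=\psi$ and $v=\bar\psi$ shows that $Y_\psi^2$ is a
linear function of $P_\psi$. For each $\phi$ there is thus a Hermitian
matrix $L_\phi$ with
$\ip{\phi}{Y_\psi^2\phi}=\ip{\psi}{L_\phi\psi}$ for all unit $\psi$.

For uniformly random $\psi$, the covariance of $P_\psi-\tau$ is
isotropic on $\Ho$, so $\sO$ does not change it. Hence
$\mathbb E\,Y_\psi^2=\mathbb E(P_\psi-\tau)^2=(1-1/d)\tau$, and
$\Tr L_\phi=1-1/d=\Tr Z_\phi^2$. By Eq.~\eqref{eq:dual}, the function
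\[
h(\psi)=\ip{\psi}{L_\phi\psi}-\ip{\psi}{Z_\phi\psi}^2
\]
is the variance of $Y_\psi$ in the state $\phi$, so $h\geqslant0$. Its
sum over an orthonormal eigenbasis of $Z_\phi$ is
$\Tr L_\phi-\Tr Z_\phi^2=0$. Each vector of this basis is therefore a
zero of $h$, and so a critical point of $h$ on the unit sphere. It is
also critical for $\ip{\psi}{Z_\phi\psi}$, hence for
$\ip{\psi}{L_\phi\psi}$. It is thus an eigenvector of $L_\phi$, and
$h=0$ determines the eigenvalue. This gives $L_\phi=Z_\phi^2$.

Now fix $\psi$, and write $Y=Y_\psi$. For $v\in\psi^\perp$ put
$a_v=\sO(v\psi^\dagger)$. By Eq.~\eqref{eq:dual},
$\ip{\phi}{a_v\phi}=\ip{\psi}{Z_\phi v}$. If $v_1,\dots,v_{d-1}$ is an
orthonormal basis of $\psi^\perp$, then $L_\phi=Z_\phi^2$ yields
\begin{equation}\label{eq:var}
\ip{\phi}{Y^2\phi}-\ip{\phi}{Y\phi}^2
=\sum_{l=1}^{d-1}|\ip{\phi}{a_{v_l}\phi}|^2
\qquad(\|\phi\|=1).
\end{equation}

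\item \textbf{Step 2: A triangular form.} Since $a_v^2=0$ for all $v$,
the $a_v$ anticommute, and any product of $d$ of them is zero. They are
therefore strictly upper triangular in a common orthonormal basis
$\phi_1,\dots,\phi_d$. By Eq.~\eqref{eq:var}, each $\phi_i$ is an
eigenvector of $Y$, say with eigenvalue $y_i$. Define linear forms on
$\psi^\perp$ by $w_{ik}(v)=\ip{\phi_i}{a_v\phi_k}$. Since $\sO$ is a
Hilbert--Schmidt isometry of $\sld$,
\begin{equation}\label{eq:frame}
\sum_{i<k}|w_{ik}(v)|^2=\|v\|^2 .
\end{equation}

Divide $\{1,\dots,d\}$ into \emph{runs}, the maximal intervals on which
$y_i$ is constant. There are at least two, because $Y$ is nonzero and
traceless. Applying Eq.~\eqref{eq:var} to vectors supported on one run
shows that $w_{ik}=0$ when $i$ and $k$ lie in the same run. Next, let
$\xi$ and $\chi$ be supported on runs $R<R'$ with values $y$ and $y'$.
Applying Eq.~\eqref{eq:var} to the normalization of $\xi+\chi$ gives
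\[
\sum_l|\ip{\xi}{a_{v_l}\chi}|^2=(y-y')^2\|\xi\|^2\|\chi\|^2 .
\]
Comparing coefficients, we find that
\begin{equation}\label{eq:orth}
\text{the forms }w_{ik}\ (i\in R,\ k\in R')
\text{ are mutually orthogonal, of norm }|y-y'| .
\end{equation}

\item \textbf{Step 3: There are only two runs.} Suppose $R_1,R_2,R_3$
are consecutive runs. For $i\in R_1$ and $k\in R_3$, the $(i,k)$ entry
of $a_v^2=0$ reads
\[
\sum_{j\in R_2}w_{ij}(v)w_{jk}(v)=0 .
\]
By \eqref{eq:orth}, each of the families $(w_{ij})_{j\in R_2}$ and
$(w_{jk})_{j\in R_2}$ is linearly independent. A product of two nonzero
linear forms is nonzero, so $|R_2|\geqslant2$. Polarization gives
\[
\sum_{j\in R_2}\big(w_{ij}(v)\,w_{jk}+w_{jk}(v)\,w_{ij}\big)=0 .
\]
Thus a vector $v$ is annihilated by one family exactly when it is
annihilated by the other, and the two families have the same span. By
\eqref{eq:orth}, the spans for different $i\in R_1$ are orthogonal, as
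are those for different $k\in R_3$. Therefore $|R_1|=|R_3|=1$.

This applies to every triple of consecutive runs. So there are exactly
three runs, of lengths $1,d-2,1$. Put $\alpha=y_1-y_2$ and
$\beta=y_d-y_2$, which are both nonzero. The common span has dimension
$d-2$, and Eq.~\eqref{eq:frame} becomes
\[
|w_{1d}(v)|^2=\|v\|^2-(\alpha^2+\beta^2)\|\Pi v\|^2 ,
\]
where $\Pi$ is a projection of rank $d-2$ on the $(d-1)$-dimensional
space $\psi^\perp$. The form on the left has rank at most one. Hence
$\alpha^2+\beta^2=1$ and $\|w_{1d}\|=1$. By \eqref{eq:orth}, the second
equality says $(\alpha-\beta)^2=1$. It follows that $\alpha\beta=0$, a
contradiction.

\item \textbf{Step 4: Pure states are preserved up to sign.} Let the
two runs have lengths $m$ and $d-m$. By \eqref{eq:orth} there are
$m(d-m)$ nonzero orthogonal forms on $\psi^\perp$. So
$m(d-m)\leqslant d-1$, and $m\in\{1,d-1\}$. Together with $\Tr Y=0$ and
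$\Tr Y^2=1-1/d$, this gives $Y_\psi=\pm(P_\phi-\tau)$ for some unit
vector $\phi$.

For $d\geqslant3$ the two signs correspond to disjoint compact orbits.
By continuity, the sign does not depend on $\psi$. The injective linear
map $X\mapsto\pm\sO(X)+\Tr(X)\tau$ therefore sends pure states to pure
states. It is a unitary conjugation, possibly preceded by
transposition, so $\sO\in\Gamma$. \qed
\end{itemize}

\end{document}
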